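# Completing Equal Shares: Optimal Algorithms and Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Method of Equal Shares (MES) and its variant Exact Equal Shares (EES) often underspend, so they are run with an inflated virtual budget. Kraiczy, Robinson and Elkind compute the next budget at which the EES solution changes in time $O(mn)$ for cardinal utilities and $O(m^2n)$ for uniform utilities, with $m$ projects and $n$ voters. We achieve $O(mn)$ for all uniform utilities. We also achieve $O(L\log L)$, where $L$ is the number of approvals, and prove a matching lower bound. We then resolve their open problems for both rules. There can be exponentially many outcomes under cardinal utilities. Deciding whether some virtual budget spends exactly the true budget is NP-complete even with unit costs, and the best spending is NP-hard to approximate within $(m+n)^{1-\varepsilon}$. Even computing the outcome of the add-one completion used in practice is NP-hard.

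## 1 Introduction

In participatory budgeting, residents vote on which public projects to fund. The Method of Equal Shares [12, 13] gives each voter the same part of the budget and lets the supporters of a project buy it together. This guarantees proportional representation, but it can leave much of the money unused.

The usual remedy is to run the rule with a *virtual budget* larger than the true one. The **add-one** heuristic raises every voter's share by one unit of currency at a time. It stops when the outcome is exhaustive (no further project fits) or exceeds the true budget, and it returns the last feasible outcome.

Kraiczy, Robinson and Elkind [5] propose a more systematic search for Exact Equal Shares, in which all voters who pay for a project pay the same amount. Their algorithm **add-opt** finds the smallest budget increase that changes the selected projects or their payers. It takes time $O(mn)$ for cardinal utilities. For uniform utilities, which include the cost utilities used in practice, it takes time $O(m^2n)$. They leave three questions open.

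1. Can a varying budget produce exponentially many outcomes under cardinal utilities?
2. How hard is it to find the best virtual budget for EES or MES? For MES, even membership of the decision problem in NP was unknown.
3. Can the next change of the MES outcome be found in polynomial time?

### 1.1 Contribution

Our main algorithmic result removes the extra factor of $m$. Let $L\le mn$ be the total number of approvals. For all uniform utilities, we solve the add-opt problem deterministically in time $O(mn)$, and alternatively in time $O(L\log L)$ (Theorem 4.3). When $m>n$, the first bound uses two sorted lists that do not depend on the budget.

The first bound is linear in the size of the approval matrix. The second is optimal for algebraic computation trees (Proposition 4.4). We also reduce the running time of EES itself from $O(m^2n)$ to $O(L\log L)$ (Proposition 3.2).

We then answer the three questions.

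1. Under cardinal utilities, both rules can have $2^{\Omega(m)}$ outcomes with $O(m)$ voters (Theorem 5.2).
2. For both rules, spending the budget exactly is NP-complete, and the optimum is NP-hard to approximate within $(m+n)^{1-\varepsilon}$, even with unit costs. Computing the result of add-one is NP-hard too (Theorem 6.2).
3. The next change in the order of purchases, or in who pays full price, can be found for MES in time $O(m^2n)$ (Theorem 6.3). Finding the next change in the *set of selected projects* is NP-hard for both rules (Theorem 6.2).

The hardness results come from one construction: with unit costs, both rules can evaluate any Boolean circuit on the binary digits of the budget (Theorem 5.4).

### 1.2 Related Work

EES is implicit in work of Peters et al. [11] and of Kraiczy and Elkind [4], who gave an $O(n^2m)$ algorithm for the next budget under cardinal utilities. The closest work is [5]. Our Lemma 4.1 restates its stability criterion, and we reuse its way of maintaining sorted budgets. Removing the poorest buyer repeatedly is also used there, and is familiar from Moulin's cost-sharing mechanisms [8] and smallest-last orderings [6]. Our new ingredient is a way to share work between projects.

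The paper [5] also encodes a binary counter in the budget to obtain exponentially many outcomes under *cost* utilities. That counter charges its largest payments first, which is impossible under cardinal utilities.

Fitzsimmons, Hassan and Hemaspaandra [3] prove that MES is P-hard at a fixed budget, using voters who run out of money to block later candidates. Our logic gates use the same idea. Faliszewski et al. [2] prove hardness of controlling MES by adding or deleting projects. Papasotiropoulos et al. [10] address underspending by changing the rule.

## 2 Preliminaries

**Elections.** An election has voters $N=[n]$, a set $P$ of $m$ projects with positive rational costs, ballots $A_v\subseteq P$, and a budget $b$. We write $\beta=b/n$ for the per-voter budget and $N_p$ for the set of supporters of $p$. All sets $A_v$ and $N_p$ are nonempty, and $L=\sum_v|A_v|$. Ties are broken by a given order $\lhd$ on $P$, in favor of the earlier project.

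**Utility models.** Under *uniform* utilities, every supporter of $p$ has the same utility $u(p)>0$ for it. *Cardinal* utilities have $u\equiv1$, and *cost* utilities have $u=\mathrm{cost}$. With unit costs these two coincide.

**The rules.** Each voter $v$ starts with $r_v=\beta$. The current *price* of an unselected project $p$ is defined as follows.

- In EES, it is the least $\mathrm{cost}(p)/t$ such that at least $t$ supporters have $r_v\ge \mathrm{cost}(p)/t$. By minimality there are exactly $t$ such supporters, and each pays the price if $p$ is bought.
- In MES, it is the least $\pi$ with $\sum_{v\in N_p}\min(r_v,\pi)\ge\mathrm{cost}(p)$. If $p$ is bought, each supporter pays $\min(r_v,\pi)$.

The price is $\infty$ if no such value exists. Both rules repeatedly buy the project that minimizes price divided by $u(p)$, until all prices are infinite. The selected set $W$ is the *outcome*. Together with the payments $X$, it forms the *solution*. An outcome obtained with a virtual budget is *feasible* if its cost is at most the true budget.

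Call $\nu(p)=\mathrm{cost}(p)/|N_p|$ the *nominal price* of $p$. The following facts are immediate for both rules.

- **(F1)** Prices never decrease during a run.
- **(F2)** The price of $p$ is at least $\nu(p)$. Equality holds exactly when every supporter has at least $\nu(p)$, and then a purchase charges each of them $\nu(p)$.
- **(F3)** If $\sum_{v\in N_p}\min(r_v,\pi)<\mathrm{cost}(p)$, the price of $p$ exceeds $\pi$. A finite price is at most $\max_{v\in N_p}r_v$.

As in [5], running times count arithmetic operations and comparisons at unit cost. Statements about NP refer to the bit model.

## 3 Exact Equal Shares in a Single Pass

An *offer* is a pair $(p,t)$ with $1\le t\le|N_p|$. Its *rate* is $\mathrm{cost}(p)/(t\,u(p))$. It is *affordable* if at least $t$ supporters of $p$ currently have at least $\mathrm{cost}(p)/t$. Order the $L$ offers by increasing rate, breaking ties by $\lhd$, and denote this order by $\prec$. It does not depend on the budget.

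**Lemma 3.1.** *EES is equivalent to going once through the offers in the order $\prec$ and accepting each affordable offer whose project has not yet been bought.*

*Proof.* In each round EES accepts the first affordable offer of an unbought project. An offer that is unaffordable, or whose project has been bought, remains so. ∎

**Proposition 3.2.** *For uniform utilities, EES can be computed in time $O(L\log L)$.*

*Proof.* Each voter keeps her approved projects in a list sorted by nonincreasing utility. Each project has a counter of the lists that contain it. Voters with nonempty lists are stored in a heap, with key $r_v/u(q)$, where $q$ heads the list of $v$.

Before examining an offer of rate $\rho$, repeatedly take a voter with key below $\rho$ and delete the head of her list. Rates only rise and budgets only fall. Hence, afterwards, an approved project $p$ is on the list of $v$ if and only if $r_v\ge\rho\,u(p)$. The counter of $p$ therefore tells us whether the offer is affordable.

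There are at most $L$ deletions and $L$ payments, and each causes one heap update. ∎

## 4 An Optimal Completion Step for Uniform Utilities

Fix the EES solution $(W,X)$ for per-voter budget $\beta$. We use the following notation.

- The accepted offers are $o_1\prec\dots\prec o_w$, with rates $\rho_1\le\dots\le\rho_w$.
- $r_j(v)$ is the budget of $v$ just before the $j$-th purchase, and $r_{w+1}(v)$ is her final budget.
- $t_p$ is the number of voters who pay for $p$, with $t_p=0$ if $p\notin W$. An offer $(p,t)$ is *open* if $t>t_p$.
- $J(p,t)=1+|\{j:o_j\prec(p,t)\}|$ is the round in which $(p,t)$ is examined. It is nonincreasing in $t$.

For $V\subseteq N_p$ with $|V|>t_p$, define
$$\delta(p,V)=\frac{\mathrm{cost}(p)}{|V|}-\min_{v\in V}r_{J(p,|V|)}(v).$$
Let $d^*$ be the minimum of all these values, with $d^*=\infty$ if there are none.

**Lemma 4.1.** *For $d\ge0$, EES with per-voter budget $\beta+d$ returns $(W,X)$ if and only if $d<d^*$.*

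*Proof.* Run the two passes side by side. While they agree, all budgets differ by exactly $d$.

An offer $(p,t)$ with $t<t_p$ is then ignored by both. The offer $(p,t_p)$ is accepted by both. It has the same payers, because the richer run has exactly $t_p$ payers and they include the original ones. An open offer $(p,t)$ is rejected by the original run. The richer run accepts it exactly when $\delta(p,V)\le d$ for some $V$ of size $t$.

So the runs agree throughout if $d<d^*$. Otherwise the richer run accepts an open offer, and that project has more payers than in $X$. ∎

The add-opt problem is thus to compute $d^*$.

### 4.1 The Algorithm

**Intuition.** For one project, it suffices to start with all its supporters and repeatedly remove the poorest. The difficulty is that the relevant round changes as the group shrinks, and so does the order of the voters by wealth.

We avoid repeating this work by treating projects in nondecreasing order of utility. At a given rate, later projects charge at least as much per voter. So a voter who becomes too poor for one project after some round is also too poor for all later projects after that round.

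**Description of the algorithm.** Each voter has a *cutoff* $\mathrm{last}(v)$, which only decreases and is shared by all projects. The subroutine Poorest$(V,j)$ is called only when all members of $V$ have cutoff at least $j$. It satisfies the following specification.

> **(S)** It returns a voter $v\in V$ minimizing $r_j(v)$. It may also lower the cutoff of any voter $i$ to a value $a$ such that $j\le a\le w$ and $r_{a+1}(i)\le r_j(v)$.

```
Algorithm 1: add-opt for uniform utilities
1  d ← ∞;  last(v) ← w+1 for every voter v
2  for each project p, in nondecreasing order of u(p):
3      V ← N_p
4      while |V| > t_p:
5          j ← J(p,|V|)
6          if some v in V has last(v) < j:
7              remove v from V
8          else:
9              v ← Poorest(V,j)
10             d ← min{ d, cost(p)/|V| − r_j(v) }
11             remove v from V
12 return d
```

### 4.2 Time Complexity and Correctness

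**Lemma 4.2.** *With any subroutine satisfying (S), Algorithm 1 returns $d^*$.*

*Proof.* Each value considered in line 10 equals $\delta(p,V)$, so the output is at least $d^*$.

For the converse, let $(p^*,V^*)$ attain $d^*$. Put $\pi^*=\mathrm{cost}(p^*)/|V^*|$ and $j^*=J(p^*,|V^*|)$. Then
$$\pi^*-r_{j^*}(i)\le d^*\qquad\text{for all }i\in V^*.\tag{1}$$
The loop for $p^*$ ends with $|V|=t_{p^*}<|V^*|$. Let $i$ be the first member of $V^*$ that it removes. Just before this removal we have $V\supseteq V^*$, and so $j\le j^*$.

If $i$ is removed in line 11, then line 10 has ensured
$$d\le\frac{\mathrm{cost}(p^*)}{|V|}-r_j(i)\le\pi^*-r_{j^*}(i)\le d^*.$$

Otherwise $a:=\mathrm{last}(i)<j\le j^*$. This cutoff was set by an earlier call Poorest$(V',j')$, made for a project $p'$ with $u(p')\le u(p^*)$. Let $v'$ be the voter it returned.

Since $j'\le a<j^*$, the offer $(p',|V'|)$ precedes $o_a$, and $o_a$ precedes $(p^*,|V^*|)$. Hence
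$$\frac{\mathrm{cost}(p')}{|V'|}\le\rho_a\,u(p')\le\rho_a\,u(p^*)\le\pi^*.$$
By (S), we also have $r_{j'}(v')\ge r_{a+1}(i)\ge r_{j^*}(i)$. So line 10, executed right after that call, ensured $d\le\pi^*-r_{j^*}(i)$. This is at most $d^*$ by (1). ∎

**Theorem 4.3.** *For uniform utilities, given an election and its EES solution, $d^*$ can be computed deterministically*

*(a) in time $O(L\log L)$;*

*(b) in time $O(mn)$, provided that $m\le n$, or that the offers sorted by $\prec$ and the projects sorted by utility are supplied.*

*Proof.* The while loop is executed at most $L$ times in total. We give two implementations.

**(a)** Sort the offers and projects. One pass over the offers gives all values $J(p,t)$. For each voter, list her payments chronologically with her running balance, and keep a pointer to the position of her cutoff.

Store $V$ in two heaps. The first is keyed by $\mathrm{last}(i)$ and serves line 6. The second is keyed by $\kappa(i)=r_{\mathrm{last}(i)}(i)$.

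Poorest$(V,j)$ takes a voter $i\in V$ of minimum key $\kappa(i)$. If she pays in some round $a$ with $j\le a<\mathrm{last}(i)$, it lowers her cutoff to the largest such $a$ and repeats. Otherwise it returns her.

All cutoffs in $V$ stay at least $j$, so $\kappa(i)\le r_j(i)$ for every $i\in V$. Equality holds for the returned voter $v$, who is therefore poorest. When the cutoff of $i$ is lowered to $a$, her old key equals $r_{a+1}(i)$ and is the current minimum. Keys only increase, so $r_{a+1}(i)\le r_j(v)$. Thus (S) holds.

Each lowering moves a cutoff past one payment, permanently. So there are at most $L$ lowerings and $O(L)$ heap operations in the entire run.

**(b)** If the sorted lists are supplied, all values $J(p,t)$ are found in time $O(L)$. If $m\le n$, sort the projects and the accepted offers, and merge the offers of each project with the accepted ones. This takes time $O(m(m+n))=O(mn)$.

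For each $j\in[w+1]$, build a linked list $R_j$ of all voters in nondecreasing order of $r_j$. As in [5], we get $R_{j+1}$ from $R_j$ in time $O(n)$ by separating the payers of round $j$ from the other voters and merging the two parts.

Poorest$(V,j)$ scans $R_j$. It resumes where the previous call with the same $p$ and $j$ stopped, or starts at the head if there was no such call. It treats each voter $i$ that it meets as follows.

- If $\mathrm{last}(i)<j$, it deletes her from $R_j$ permanently.
- Otherwise it *visits* her: it sets $\mathrm{last}(i)\leftarrow j$, and returns her if $i\in V$.

No member of $V$ has been deleted from $R_j$, since all have cutoff at least $j$. None lies before the starting position, since a member that is met is returned and removed. So the returned voter $v$ is poorest. If the cutoff of a visited voter $i$ decreases, then $j\le w$ and $r_{j+1}(i)\le r_j(i)\le r_j(v)$. Thus (S) holds.

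There are at most $(w+1)n$ deletions in total. While one project is processed, $j$ never decreases. A voter visited in $R_j$ has cutoff $j$, so she is not visited in any later list. Hence there are at most $n$ visits per project.

For line 6, keep all voters sorted by their cutoffs at the start of the current project. The cutoff of a voter in $V$ changes only in the call that returns her, after which she leaves $V$. So one forward pointer finds the smallest cutoff in $V$, in total time $O(n)$ per project. Voters are visited in nondecreasing order of their new cutoffs, so one merge restores the sorted order for the next project. The total time is $O(mn)$. ∎

### 4.3 A Matching Lower Bound

We use Ben-Or's theorem [1]: an algebraic computation tree that decides membership in a subset of $\mathbb R^k$ with $c$ connected components has depth $\Omega(\log c-k)$.

**Proposition 4.4.** *In the algebraic computation tree model, with real costs as inputs, computing $d^*$ from an election and its EES solution requires $\Omega(L\log L)$ steps in the worst case, even for cardinal utilities.*

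*Proof.* Take $2k$ voters and $\beta=1$. Everyone approves a project $p$ of cost $2k$, which loses all ties. Voter $i\le k$ also approves a private project of cost $x_i\in(0,1]$. Thus $L=3k$, and EES buys exactly the private projects.

Let $x_{(1)}\le\dots\le x_{(k)}$ be the sorted costs, and put $y_i=2i/(k+i)\in(0,1]$. The least value of $\delta(p,V)$ over $|V|\le k$ is $1$. The least value over $|V|=k+i$ is
$$\frac{2k}{k+i}-(1-x_{(i)})=1+x_{(i)}-y_i .$$
So $d^*=1$ and $\sum_ix_i=\sum_iy_i$ both hold exactly when $x$ is a permutation of $y$. A tree computing $d^*$ can therefore recognize a set of $k!$ isolated points with $O(k)$ extra steps. ∎

## 5 How the Outcome Depends on the Budget

In this section $u\equiv1$, and $\lhd$ lists the projects in nondecreasing order of nominal price. The *ideal run* goes through this list once. It buys a project at its nominal price if all supporters can pay that price, and *skips* it otherwise.

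**Lemma 5.1.** *Suppose that whenever the ideal run buys a project $q$, every previously skipped project has current price greater than $\nu(q)$ under both rules. Then EES and MES both begin with exactly the purchases and payments of the ideal run.*

*Proof.* Use induction on the purchases. By (F2), $q$ has price $\nu(q)$. Skipped projects are more expensive. Later projects have price at least $\nu(q)$ and lose ties. ∎

### 5.1 Exponentially Many Outcomes for Cardinal Utilities

**Theorem 5.2.** *For each $k\ge1$ there is an election with $3k$ voters and $5k-1$ projects on which EES and MES, with cardinal utilities, each return at least $2^k$ different outcomes as the budget varies.*

*Proof.* Put $\eta=1/(10k^3)$, $\gamma=2k^2\eta$, $\sigma=3k^2\eta$ and $\pi_j=1+j\eta$. The voters are $a_j,f_j,g_j$ for $j\in[k]$. We consider $\beta=k+\gamma+x$ with $0\le x<\eta$.

The list begins with one private project for each $a_i$, of cost $\gamma-\eta\,i(i+1)/2+2^{-i}\eta\in(0,1)$, sorted by cost. Next come $k-1$ projects of nominal price $1$. Every $f_j$ and $g_j$ approves all of them, and $a_i$ approves $k-i$ of them. Then, for $j=1,\dots,k$, stage $j$ consists of three projects:

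| project | supporters | nominal price |
|---|---|---|
| $T_j$ | $a_j,\ f_j$ | $\pi_j$ |
| $T'_j$ | $f_j,\ g_j,\ a_{j+1},\dots,a_k$ | $\pi_j$ |
| $T''_j$ | $g_j,\ a_{j+1},\dots,a_k$ | $\pi_j+2^{-j}\eta$ |

Consider the ideal run. Before stage 1, voter $a_i$ has $\sum_{j\le i}\pi_j-2^{-i}\eta+x$. Each $f_j$ and $g_j$ has $1+\gamma+x$. This is enough for exactly one more purchase, after which she has less than $\sigma$ and we call her *empty*.

Stage $j$ buys either $T_j$ and $T_j''$, in which case we put $y_j=1$, or only $T_j'$, in which case we put $y_j=0$. It charges each $a_i$ with $i>j$ the amount $\pi_j+y_j2^{-j}\eta$. So $a_i$ enters stage $i$ with $\pi_i+x-\theta_i$, where
$$\theta_i=\eta\Big(\sum_{j<i}y_j2^{-j}+2^{-i}\Big).$$
This balance is positive, so she can indeed make all the earlier payments. Moreover, $y_i=1$ if and only if $x\ge\theta_i$. Thus $y_1,\dots,y_k$ are the first $k$ binary digits of $x/\eta$.

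A stage project has $s\le k+1$ supporters and cost at least $s$. If one supporter is empty, then at price $1+\sigma$ it collects at most $(s-1)(1+\sigma)+\sigma<s$. By (F3), its price exceeds $1+\sigma$, and hence exceeds every nominal price.

Every skipped $T'_j$ or $T''_j$ has an empty supporter. A skipped $T_j$ has price above $\pi_j=\nu(T'_j)$ by (F2), and $T_j'$ is bought next and empties $f_j$. So Lemma 5.1 applies.

After the ideal run every voter has less than $1+\sigma$, so nothing else is bought, by (F3). Therefore $T_j\in W$ if and only if $y_j=1$, and all $2^k$ patterns occur. ∎

### 5.2 Evaluating Circuits with Unit Costs

With unit costs, nominal prices are unit fractions with small denominators. We obtain exponentially small differences by adding many of them.

**Lemma 5.3.** *Let $I$ be a set of $h$ consecutive positive integers, and let $\tau\ge h$ be an integer multiple of $1/\mathrm{lcm}(I)$. One can compute in polynomial time nonnegative integers $n_t$ with $\tau=\sum_{t\in I}n_t/t$.*

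*Proof.* The numbers $\mathrm{lcm}(I)/t$ have greatest common divisor 1, so Euclid's algorithm gives a representation with integer coefficients. Fix $t_0\in I$. For every other $t$, reduce $n_t$ modulo $t$ and move the resulting integer into the term for $t_0$. The other terms now total at most $h-1$, so $n_{t_0}\ge0$. ∎

Given $k\ge1$, define
$$h=2k+20,\quad D=3kh,\quad K=5D,\quad B=(k+1)h,\quad \xi=\frac1{10K},\quad \Lambda=\mathrm{lcm}(1,\dots,h).$$
Nair [9] showed that $\mathrm{lcm}(1,\dots,h)\ge2^h$ for $h\ge7$. Hence $2^k/\Lambda\le2^{-k-20}\le\xi$. Also, $\Lambda$ divides the least common multiple of any $h$ consecutive positive integers.

For $x\ge0$, let $y(x)\in\{0,1\}^k$ be the binary expansion of $\min(\lfloor\Lambda x\rfloor,2^k-1)$. Every string equals $y(x)$ for some $x<\xi$.

**Theorem 5.4.** *Given a Boolean circuit $C:\{0,1\}^k\to\{0,1\}^\ell$, one can construct in polynomial time a unit-cost election with projects $P_0\cup\{z_1,\dots,z_\ell\}$ such that, under both EES and MES:*

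*(i) if $\beta\ge1$, all of $P_0$ is selected;*

*(ii) if $\beta=B+x$ with $0\le x<\xi$, then $z_i$ is selected if and only if the $i$-th bit of $C(y(x))$ is 1.*

*Proof.* A *block* is a set of $D$ voters with the same ballot. A project *of size $s$ on* some blocks is approved by those blocks and by enough new voters to have exactly $s$ supporters. These new voters, its *sponsors*, approve nothing else. Its nominal price is $1/s$, and we list projects by nonincreasing size.

Every project in $P_0$ will have size at least $K=5D$ and be on at most four blocks. So it has a sponsor, who can pay for it alone if $\beta\ge1$. This proves (i). For (ii), we describe the projects together with the ideal run.

**Tokens.** A *token* is a block with $2KB-2$ projects of size $2K$ on it alone. These projects head the list. They leave each member with $1/K+x$, and we then call the token *full*.

All remaining projects have size in $[K,K+kh)$. A full token can pay for any one of them. Each member is then left with less than $kh/K^2+\xi<1/(2K)$. We call such a token *empty*, and it cannot pay any of the remaining nominal prices.

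Suppose a project of size $s<K+kh$ is on an empty token. At price $1/K$ it collects at most $(s-D/2)/K<1$. So by (F3),
$$\text{a remaining project on an empty token has price greater than }1/K.\tag{2}$$

**Gates.** Read full as 1 and empty as 0. A *gate* is a project on one or two input tokens and two fresh output tokens. It is bought exactly when all its inputs are full. Both outputs then carry the NAND of the inputs, whether the gate is bought or skipped.

Each token is used as an input at most once. A chain of one-input gates produces any required number of copies of a value and of its negation. So any circuit can be evaluated by polynomially many gates of a common size, listed in topological order.

**Reading the digits.** For $i=1,\dots,k$, put $s_i=K+(k-i)h$ and $I_i=\{s_i,\dots,s_i+h-1\}$. Stage $i$ uses sizes in $I_i$, a fresh block $a_i$, and two fresh tokens $f_i,g_i$. It computes a bit $y_i$ in three steps.

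*Step 1.* For each $j<i$ and $e\in\{0,1\}$, use Lemma 5.3 to write
$$h+e\,2^{k-j}/\Lambda=\sum_{t\in I_i}n_t/t.$$
For each $t$, create $n_t$ projects of size $t$. Each is on $a_i$ and on its own input token, which is full exactly when $y_j=e$.

Represent $B-(i-1)h-1/s_i+2^{k-i}/\Lambda$ in the same way. This is possible because it is at least $h$ and $s_i\in I_i$. Create the corresponding projects on $a_i$ alone. List all projects of this step by nonincreasing size.

Paying for all these projects except those on empty tokens leaves each member of $a_i$ with
$$\frac1{s_i}+x-\theta_i,\qquad\text{where }\ \theta_i=\frac1\Lambda\Big(\sum_{j<i}y_j2^{k-j}+2^{k-i}\Big)<\xi.$$
This balance is positive, so the ideal run makes exactly these payments.

*Step 2.* List a project $T_i$ on $a_i,f_i$, followed by a project $T'_i$ on $f_i,g_i$, both of size $s_i$. If $x\ge\theta_i$, then $T_i$ is bought, $T_i'$ is skipped, and $g_i$ stays full. Otherwise $T_i$ is skipped, $T'_i$ is bought, and $g_i$ becomes empty. Let $y_i$ be the value of $g_i$.

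*Step 3.* Use gates of size $s_i$ to make all copies of $y_i$ and of its negation that are needed later.

The tests $x\ge\theta_i$ perform a binary search, so $(y_1,\dots,y_k)=y(x)$.

**Outputs.** Evaluate $C$ with gates of size $K$. Finally, let $z_i$ be a project of size $K$ on the $i$-th output token and four fresh tokens. It has no sponsors. If the output token is full, the ideal run buys $z_i$. Otherwise its supporters together hold at most
$$4D(1/K+\xi)+D/(2K)=0.98,$$
so neither rule can buy it from then on.

**The actual runs.** Every skipped project other than a $T_i$ is on an empty token. A skipped $T_i$ has price above $1/s_i=\nu(T_i')$, and the next purchase, $T'_i$, empties $f_i$. All nominal prices are at most $1/K$. So (2) shows that Lemma 5.1 applies, which proves (ii).

Each representation uses at most $(B+1)(K+kh)$ projects, so the construction takes polynomial time. ∎

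## 6 The Complexity of Choosing a Virtual Budget

The *trace* of a run is its sequence of selected projects, each together with the set of voters who pay its full price. We first show that traces change only at budgets of small bit length. By scaling, assume for this purpose that all costs and utilities are integers of size at most $U$.

**Lemma 6.1.** *Let $H=U^2(3n)^{m+2}$, and let $\mathcal F$ be the set of fractions whose numerator and denominator have absolute value at most $H$. For both rules, the trace is constant on every interval of per-voter budgets that is disjoint from $\mathcal F$.*

*Proof.* Every price has the form $(\mathrm{cost}(p)-\sum_{v\in S}r_v)/t$ with $1\le t\le n$. Here $S$ is empty for EES and is a set of poorest supporters for MES. Call such an expression a *candidate price*. Both rules can be executed using only comparisons between budgets and candidate prices, possibly divided by utilities.

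Fix a sequence of results of these comparisons. We claim that after $j$ purchases all budgets have the form $(\alpha\beta+\alpha')/Q_j$, with a common denominator $Q_j\le n^j$ and integers $|\alpha|,|\alpha'|\le U(3n)^j$.

This holds for $j=0$. Over the denominator $tQ_j$, the coefficients of a candidate price or of an updated budget are at most
$$2nU(3n)^j+Un^j\le U(3n)^{j+1}$$
in absolute value, which proves the claim.

After clearing denominators, each comparison tests the sign of an affine function of $\beta$. Its coefficients are integers of absolute value at most $2nU\cdot U(3n)^{m+1}\le H$. Such a sign is constant on every interval disjoint from $\mathcal F$. ∎

### 6.1 Hardness

**Theorem 6.2.** *The following hold for both EES and MES.*

*(a) Given a true budget $b$ and a target $b'\le b$, it is NP-complete to decide whether some virtual budget $b^*\ge b$ gives an outcome of cost in $[b',b]$. Hardness holds with $b'=b$.*

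*(b) Given $b_1<b_2$, it is NP-complete to decide whether some budget in $(b_1,b_2]$ gives a different set of projects than $b_1$.*

*(c) It is NP-hard to decide whether a given project belongs to the outcome returned by add-one.*

*(d) For every fixed $\varepsilon\in(0,1)$, it is NP-hard to find a virtual budget whose outcome is feasible and spends within a factor $(m+n)^{1-\varepsilon}$ of the best possible amount.*

*Membership in NP holds for all uniform utilities. Hardness holds with unit costs in (a), (b) and (d), and with equal costs written in binary in (c).*

*Proof.* **Membership.** Add the endpoints of the relevant range of per-voter budgets to $\mathcal F$. By Lemma 6.1, every outcome in that range occurs at one of these points, at the midpoint of two consecutive ones, or at the largest one plus 1. All these values have polynomial bit length. The bounds in the lemma's proof show that both rules run in polynomial time on them.

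**The common construction.** Let $\varphi$ be a Boolean formula in $k$ variables. Satisfiability remains NP-hard if we assume $\varphi(0,\dots,0)=0$.

Apply Theorem 5.4 to a one-output circuit $C$, with output project $z$. Add two groups of $10K$ new voters. Each group unanimously approves its own $10KB+1$ new unit-cost projects, and so buys $\min(\lfloor10K\beta\rfloor,10KB+1)$ of them. Parts of an election that share no voters or projects do not affect one another.

Put $\mu=|P_0|+20KB$. Then
$$
\mathrm{cost}(W)\ \begin{cases}\le\mu-1&\text{if }\beta<B,\\ =\mu+C(y(x))&\text{if }\beta=B+x,\ 0\le x<\xi,\\ \ge\mu+2&\text{if }\beta\ge B+\xi.\end{cases}\tag{3}
$$

**(a)** Take $C=\varphi$ and $b=b'=\mu+1$. By (3), some virtual budget spends exactly $b$ if and only if $\varphi$ is satisfiable. Such a virtual budget is automatically at least $b$.

**(b)** Take $C=\varphi$, with per-voter budgets $B$ and $B+(2^k-1)/\Lambda$. In this range only the selection of $z$ can vary. It is not selected at $B$, and it is selected somewhere in the range if and only if $\varphi$ is satisfiable.

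**(c)** Take the election from (a), and multiply all costs and the budget by $\Lambda$. In the original units, add-one now raises $\beta$ in steps of $1/\Lambda$.

It starts at $b/n\le B$. Indeed, at $\beta=B$ the voters spend $\mu$ and a sponsor keeps at least $B-1\ge1$, so $nB\ge\mu+1$. Outcomes of cost at most $\mu$ are feasible and not exhaustive. So, until it stops, add-one meets every interval $[B+y/\Lambda,\,B+(y+1)/\Lambda)$, for $y=0,\dots,2^k-1$ in turn.

If $\varphi$ is satisfiable, it stops at the first satisfying assignment with an exhaustive outcome that contains $z$. Otherwise it continues until $\beta\ge B+\xi$ and returns the previous outcome, which omits $z$.

**(d)** Take $C=\neg\varphi$ and replace every voter by $B$ copies. Copies always behave alike, so this only divides all prices and per-voter budgets by $B$. The first threshold in (3) becomes $\beta=1$.

Let $n_0$ and $m_0$ be the current numbers of voters and projects. Add $M=(m_0+n_0)^{\lceil2/\varepsilon\rceil}$ voters, each approving a private unit-cost project, and set $b=\mu+M$.

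For $\beta<1$, the outcome costs less than $\mu\le m_0$. For $\beta\ge1$, all $M$ new projects are bought. The outcome is then feasible exactly when $\beta$ is in the middle range of (3) and encodes a satisfying assignment, in which case it costs $b$. The ratio between these two levels of spending exceeds
$$\frac M{m_0+n_0}\ge M^{1-\varepsilon/2}\ge(3M)^{1-\varepsilon}\ge(m+n)^{1-\varepsilon}.$$
So an approximation algorithm must spend exactly $b$ whenever $\varphi$ is satisfiable, and no virtual budget does so otherwise. ∎

Binary costs are needed in (c) unless P = NP, because add-one runs in pseudo-polynomial time.

### 6.2 A Completion Step for MES

By Theorem 6.2(b), we cannot hope to jump efficiently to the next set of winners. We can, however, jump to the next trace, which is the analogue of add-opt for MES.

**Theorem 6.3.** *For uniform utilities, given the MES trace at a budget, the maximal interval containing that budget on which the trace is unchanged can be computed in time $O(mL)\subseteq O(m^2n)$.*

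*Proof.* Let the trace be $(p_j,V_j)_{j\in[w]}$. Each $V_j$ is nonempty by (F3). Assuming this trace, compute all budgets $r_j(v)$ and prices $\pi_j$ as affine functions of $\beta$, using
$$\pi_j=\frac{1}{|V_j|}\Big(\mathrm{cost}(p_j)-\sum_{v\in N_{p_j}\setminus V_j}r_j(v)\Big).$$
This takes time $O(mn)$. By induction on the rounds, MES has this trace at $\beta$ exactly when none of the following occurs.

1. For some $j$, a voter in $V_j$ has $r_j(v)<\pi_j$, or a voter in $N_{p_j}\setminus V_j$ has $r_j(v)\ge\pi_j$.
2. Some unselected project $q$ has $\sum_{v\in N_q}r_{w+1}(v)\ge\mathrm{cost}(q)$.
3. For some $j$, a project $q\notin\{p_1,\dots,p_j\}$ is preferred to $p_j$ in round $j$.

For condition 3, put $\pi=\pi_ju(q)/u(p_j)$ and $G(\beta)=\sum_{v\in N_q}\min(r_j(v),\pi)$. If $q\lhd p_j$, the condition is $G\ge\mathrm{cost}(q)$. Otherwise $q$ needs a price strictly below $\pi$. This happens exactly when $G>\mathrm{cost}(q)$, or when $\sum_{v\in N_q}r_j(v)=\mathrm{cost}(q)$ and $r_j(v)<\pi$ for all $v\in N_q$.

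The function $G$ is concave, and all other constraints are affine. So the forbidden budgets form a union of intervals, and it suffices to compute these intervals and take the nearest one on each side of the given budget.

The endpoints of a superlevel set of $G$ can be found in time $O(|N_q|)$ by prune and search [7]. Each summand has at most one breakpoint. The value and one-sided slopes of $G$ at the median breakpoint show on which side the desired endpoint must lie. On that side, at least half of the remaining summands are affine and can be merged into one.

Summing over $j$ and $q$ gives time $O(mL)$. ∎

If the interval contains its right endpoint, adding $1/(2H^2)$ to that per-voter budget reaches the next trace, by Lemma 6.1.

## 7 Conclusions

One step of add-opt can be performed in optimal time for all uniform utilities, and MES admits a polynomial-time analogue. The search as a whole can take exponentially many steps. Unless P = NP, no polynomial-time method finds even an approximately best virtual budget, for either rule. These are worst-case results, and we have not run experiments.

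**Open Problems.** Our reductions use long ballots and a chosen tie-breaking order. It would be useful to know how hard the search is when every voter approves only a few projects. We also do not know whether the bound in Theorem 6.3 can be reduced to $O(mn)$.
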